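\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ev}{ev}

\title{Weighted homogeneous singularities whose links are homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brieskorn's graph theorem describes when the link of a sum of powers is a homology sphere. We treat the same problem for arbitrary weighted homogeneous isolated singularities, in any number of variables. We classify those whose links are $\ZZ/2$-homology spheres, and, in odd degree or in at most five variables, those whose links are rational homology spheres. After two elementary reductions, the only source of examples is a cyclic polynomial in an odd number of variables. More generally, we determine which roots of unity are eigenvalues of the monodromy, outside one explicit configuration that occurs only in even degree.
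\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $f\in\CC[x_1,\ldots,x_n]$, with $n\geq 3$, be weighted homogeneous of weight one for rational weights $w_1,\ldots,w_n$, and suppose that it has an isolated singularity. Its link $L=f^{-1}(0)\cap S^{2n-1}$ is a rational homology sphere exactly when $1$ is not an eigenvalue of the monodromy. For $f=\sum x_i^{a_i}$, Brieskorn's graph theorem \cite{Br} says when this happens: either some $a_i$ is coprime to all the others, or there is an odd number of even exponents and each has greatest common divisor $2$ with the least common multiple of all the other exponents.
\medbreak
For general weights, Milnor and Orlik \cite{MO} express the multiplicity of each eigenvalue as an alternating sum of $2^n$ rational numbers. One can test any given example with their formula, but it does not describe the weights for which the sum vanishes. Chain and cyclic polynomials were treated by Orlik and Randell \cite{OR}. Koll\'ar \cite{Ko} used the polynomials
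\begin{equation}\label{cyc}
x_1^{a_1}x_2+x_2^{a_2}x_3+\cdots+x_k^{a_k}x_1\qquad(k\text{ odd})
\end{equation}
to construct weighted hypersurfaces with the rational homology of projective space. Boyer, Galicki and Nakamaye \cite{BGN} found $184$ Sasaki--Einstein rational homology $7$-spheres by a computer search among links. We know of no earlier description, valid for all $n$, of the ways in which a homology sphere can arise. The difficulty is that a general weight system admits no polynomial built from chains and cycles. It satisfies conditions indexed by all subsets of the variables, and Hertling and Zilke \cite[Problem 3]{HZ} single out the use of these conditions as an open problem. The closest general results on the set of eigenvalues are those of Hertling and Mase \cite{HM}, which compare the multiplicities of different eigenvalues.
\medbreak
We show that the polynomials (\ref{cyc}) are essentially the only new source of examples. Two operations preserve the multiplicity of the eigenvalue $1$. If the denominators of the weights force $x_i$ to occur only through $x_i^c$, we take $x_i^c$ as a new variable. If $w_i+w_j=1$, we remove a summand $x_ix_j$. Write $d$ for the common denominator of the weights, which we call the degree. A special case of our results, contained in Corollaries \ref{odd} and \ref{five}, is the following.
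\begin{quote}
\emph{Suppose that $d$ is odd, or that $n\leq 5$. Then $L$ is a rational homology sphere if and only if these operations lead either to a variable of weight one, or to weights containing those of a polynomial \textup{(\ref{cyc})} whose degree equals $a_1\cdots a_k+1$ and is coprime to the denominators of all the other weights.}
\end{quote}
The same statement with $2$ inverted classifies the links that are $\ZZ/2$-homology spheres, for every $n$ and $d$.
\medbreak
Both statements follow from Theorem \ref{main}, which concerns an arbitrary eigenvalue in arbitrary degree. In even degree it allows one more reason for an eigenvalue to be missing, a parity configuration generalising Brieskorn's second case. Here our answer is not quite complete. Proposition \ref{even} decides such a configuration when $f$ can be chosen even in certain variables $y$ that occur in monomials $y^2x$. Otherwise we obtain only a necessary condition.
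\medbreak
The main step is Proposition \ref{box}, which shows that certain explicit monomials are nonzero in the Jacobi algebra. Its proof uses Kouchnirenko's Newton filtration \cite{Kou}, the degeneration of a semigroup ring along a triangulation as in \cite{BM}, and Brion's localisation formula \cite{Bri}. The idea of detecting eigenvalues through the interior faces of a triangulation comes from Stanley's theory of local $h$-vectors \cite{Sta}, as applied to monodromy by Stapledon \cite{Stp} and by Larson, Payne and Stapledon \cite{LPS}. We apply it to a simplex formed by $n$ monomials of $f$ whose sum need not have an isolated singularity. This reduces the problem to one of the kind that Brieskorn solved.
\medbreak
Section \ref{geom} contains the background on weight systems and the two reductions. In Section \ref{jac} we prove the nonvanishing statement, and in Section \ref{sums} we turn it into a statement about cyclic groups. The classification is carried out in Section \ref{class}.

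\section{The geometry of weighted homogeneous singularities}\label{geom}
\subsection{Exponents and links}
A \emph{weight system} is a tuple $w=(w_1,\ldots,w_n)$ of rational numbers in $(0,1)$, with $n\geq0$, for which some polynomial $f$ of weight one has no critical point other than the origin. We call such an $f$ \emph{isolated}. This is a Zariski open condition on polynomials of weight one. Write $\one=(1,\ldots,1)$, and let $e_1,\ldots,e_n$ be the standard basis of $\ZZ^n$.

As $x^{\beta-\one}$ runs through a monomial basis of the Jacobi algebra $\CC[x]/(\partial_1f,\ldots,\partial_nf)$, the numbers $\beta\cdot w$ are called the \emph{exponents} of $w$. By the Koszul resolution their generating function is
\begin{equation}\label{P}
P_w(q)=\prod_{i=1}^n\frac{q^{w_i}-q}{1-q^{w_i}}.
\end{equation}
The eigenvalues of the monodromy $h$ are the numbers $\exp(2\pi \sqrt{-1}\,\beta\cdot w)$; see \cite{MO} or \cite[Thm.3.9]{HZ}.

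For $n\geq3$ the link is $(n-3)$-connected of dimension $2n-3$, and its two middle homology groups are the kernel and cokernel of $h-1$ on the Milnor lattice \cite{Mi}. The value at $1$ of the $m$th cyclotomic polynomial is even exactly when $m\in\{1,2,4,\ldots\}$. So $L$ is a rational homology sphere if and only if no exponent lies in $\ZZ$, and a $\ZZ/2$-homology sphere if and only if no exponent lies in $\ZZ[1/2]$.
\medbreak
To treat both cases together, we fix
\[
\Lambda=\QQ/\ZZ\qquad\text{or}\qquad\Lambda=\QQ/\ZZ[1/2].
\]
Finitely generated subgroups of $\Lambda$ are finite cyclic, and in the second case they have odd order. Let $E(w)\subset\Lambda$ be the set of classes of exponents, and let $\bar w_i$ be the class of $w_i$. Given $\alpha\in\Lambda$, we wish to decide whether $\alpha\in E(w)$. For a set $B$ of indices put
\[
\Gamma=\langle \bar w_1,\ldots,\bar w_n\rangle,\qquad
\Gamma_B=\langle \bar w_i\mid i\in B\rangle,\qquad
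\Gamma^B=\langle \alpha,\ \bar w_j\mid j\notin B\rangle .
\]
Clearly $E(w)\subset\Gamma$.

\subsection{Two reductions}
We consider the following moves on pairs $(w,\alpha)$. Both leave $\alpha$ unchanged.
\begin{enumerate}
\item[(M1)] If $\bar w_i$ has order $c>1$ modulo $\Gamma^{\{i\}}$, replace $w_i$ by $cw_i$.
\item[(M2)] If $w_i+w_j=1$ with $i\neq j$, delete $w_i$ and $w_j$.
\end{enumerate}

\begin{lem}\label{moves}
In \textup{(M1)} we have $cw_i\leq1$, and if $cw_i=1$ then $\alpha\notin E(w)$. In every other case the result $w'$ of a move is a weight system, and $\alpha\in E(w)$ if and only if $\alpha\in E(w')$.
\end{lem}
\begin{proof}
Consider (M1). In a monomial of weight one the power of $x_i$ is divisible by $c$. So an isolated $f$ has the form $g(x_1,\ldots,x_i^c,\ldots,x_n)$, and $cw_i\leq1$ because $x_i$ occurs in $f$. Critical points of $g$ lift to critical points of $f$, so $w'$ is a weight system if $cw_i<1$. Now substitute
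\begin{equation}\label{split}
\frac{q^{w_i}-q}{1-q^{w_i}}=\frac{(1-q)(q^{w_i}+\cdots+q^{(c-1)w_i})}{1-q^{cw_i}}+\frac{q^{cw_i}-q}{1-q^{cw_i}}
\end{equation}
in (\ref{P}), and expand in increasing powers of $q$. The first summand contributes only powers whose classes lie in $k\bar w_i+\Gamma^{\{i\}}$ with $0<k<c$, and none of these classes is $\alpha$. The second summand contributes $P_{w'}$, which is zero if $cw_i=1$.

In (M2), a general $f$ is isolated and has nondegenerate Hessian in $x_i,x_j$ at the origin. Near the origin, the equations $\partial_if=\partial_jf=0$ then express $x_i,x_j$ as functions of the other variables. By equivariance these functions are weighted homogeneous polynomials. Substituting them in $f$ gives a polynomial of weight one whose critical points are critical points of $f$, so $w'$ is a weight system. Finally, (\ref{P}) gives $P_w=qP_{w'}$.
\end{proof}

We call $(w,\alpha)$ \emph{reduced} if neither move applies. Each move removes variables or at least doubles a weight. Hence any sequence of moves ends, either with a weight equal to one or with a reduced pair.

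\subsection{Cycles}
An isolated $f$ is not singular along the $i$th coordinate axis. So for each $i$ there are an index $\kappa(i)$, possibly $i$ itself, and an integer $a_i\geq1$, such that
\begin{equation}\label{point}
a_iw_i+w_{\kappa(i)}=1.
\end{equation}
This is the starting point of \cite{KS}. For a reduced pair we have $a_i\geq2$ whenever $\kappa(i)\neq i$. It follows that all its weights are at most $1/2$, and at most one is equal to $1/2$.

\begin{defn}
An \emph{odd cycle} is a set $B$ of distinct indices $i_j$, for $j\in\ZZ/k$ with $k$ odd, together with integers $a_j\geq1$ such that $a_jw_{i_j}+w_{i_{j+1}}=1$. We allow $k=1$. Its \emph{group} is
\[
Z_B=\ZZ^B/\langle a_je_{i_j}+e_{i_{j+1}}\mid j\in\ZZ/k\rangle .
\]
The cycle is \emph{full} if the surjection $Z_B\rightarrow\Gamma_B$, $e_i\mapsto\bar w_i$, is an isomorphism. It is \emph{split} if it is full and $\Gamma_B\cap\Gamma^B=0$.
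\end{defn}
The group $Z_B$ is cyclic of order $a_1\cdots a_k+1$, and each $e_{i_j}$ generates it.

\begin{lem}\label{cycle}
If $B$ is a full odd cycle, the product of the factors of \textup{(\ref{P})} indexed by $B$ is a sum of powers of $q$ whose classes lie in $\Gamma_B\setminus\{0\}$.
\end{lem}
\begin{proof}
Since $1-w_{i_{j+1}}=a_jw_{i_j}$, the product is $\sum_\beta q^{\beta\cdot w}$, summed over $\beta\in\ZZ^B$ with $1\leq\beta_{i_j}\leq a_j$. If such a $\beta$ were zero in $Z_B$, we would have $\beta_{i_j}=a_j\theta_j+\theta_{j-1}$ for integers $\theta_j$. The inequalities force exactly one of $\theta_{j-1},\theta_j$ to be positive, for every $j$. This is impossible when $k$ is odd.
\end{proof}

\section{Nonvanishing in the Jacobi algebra}\label{jac}
This section is devoted to the proof of the following result.

\begin{prop}\label{box}
Let $w$ be a weight system, and let $m_1,\ldots,m_n\in\NN^n$ be linearly independent vectors with $m_i\cdot w=1$. Let $\beta=\sum\theta_im_i\in\ZZ^n$, with $0\leq\theta_i\leq1$. Suppose that all coordinates of $\beta$ and of $\beta'=\sum(1-\theta_i)m_i$ are positive. Then $\beta\cdot w$ is an exponent of $w$.
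\end{prop}

\subsection{A degeneration}
Let $\mathcal A=\{m\in\NN^n\mid m\cdot w=1\}$, and choose an integer $N$ with $(N-2)w_i>n$ for all $i$. Consider the Newton polyhedron
\[
\operatorname{conv}\bigl(\mathcal A\cup\{Ne_1,\ldots,Ne_n\}\bigr)+\mathbb R_{\geq0}^n .
\]
The cones over its compact faces form a fan $\Sigma_0$ subdividing the orthant, and one of its compact facets is $\operatorname{conv}(\mathcal A)$. Let $\mathcal A'$ consist of $\mathcal A$ and those $Ne_i$ that lie on compact faces. Let $\nu$ be the function that is linear on each cone of $\Sigma_0$ and equal to $1$ on the compact faces. It defines the Newton filtration of $\CC[[x]]$. The associated graded ring $A$ has basis $x^\gamma$, for $\gamma\in\NN^n$, with $x^\gamma$ in degree $\nu(\gamma)$. The product $x^\gamma x^\delta$ is $x^{\gamma+\delta}$ if $\gamma,\delta$ lie in a common cone of $\Sigma_0$, and zero otherwise.
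\medbreak
Choose heights $\eta\colon\mathcal A'\rightarrow\QQ$ that vanish at $m_1,\ldots,m_n$ and are positive and generic elsewhere. They induce compatible regular triangulations of the compact faces, and so a simplicial fan $\Sigma$ refining $\Sigma_0$. The cone $\sigma$ spanned by $m_1,\ldots,m_n$ belongs to $\Sigma$. Let $\phi$ be the function that is linear on the cones of $\Sigma$ and equals $\eta$ at the vertices of the triangulation. Then $\phi<\eta$ at the other points of $\mathcal A'$. For $\gamma,\delta$ in a common cone of $\Sigma_0$ we have
\[
\phi(\gamma)+\phi(\delta)\geq\phi(\gamma+\delta),
\]
with equality exactly when they lie in a common cone of $\Sigma$. After rescaling, $\eta$ is integral, and so is $\phi$ on $\NN^n$.

For $s\in\CC^*$ put $X^\gamma=s^{\phi(\gamma)}x^\gamma$. In this basis the structure constants of $A$ are polynomials in $s$. Setting $s=0$ gives a graded ring $A_0$, in which $X^\gamma X^\delta$ is $X^{\gamma+\delta}$ if $\gamma,\delta$ lie in a common cone of $\Sigma$, and zero otherwise.

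Choose nonzero constants $c_m$, for $m\in\mathcal A'$, such that $\sum_{m\in\mathcal A}c_mx^m$ is isolated, and put
\[
f_s=\sum_{m\in\mathcal A}c_ms^{\eta(m)}x^m,\qquad F_s=\sum_{m\in\mathcal A'}c_ms^{\eta(m)}x^m .
\]
Then $f_s$ is isolated for all but finitely many $s$. Write $m^{(i)}$ for the $i$th coordinate of $m$. The class of $x_i\partial_iF_s$ in the degree one part of $A$ is
\[
G_i(s)=\sum_{m\in\mathcal A'}c_m\,m^{(i)}s^{\eta(m)-\phi(m)}X^m .
\]
This makes sense at $s=0$, where only the vertices of the triangulation contribute.

\begin{lem}\label{regular}
The elements $G_1(0),\ldots,G_n(0)$ form a regular sequence in $A_0$.
\end{lem}
\begin{proof}
The $X^m$, for $m$ a vertex, generate the Stanley--Reisner ring of a triangulated $(n-1)$-ball. The $G_i(0)$ are a linear system of parameters for this ring, since the vertices of each cone are linearly independent.

Express each lattice point in terms of the vertices of the smallest cone containing it, and take the fractional parts of the coefficients. This decomposes $A_0$, as a module over the Stanley--Reisner ring, into a finite direct sum of shifted Stanley--Reisner rings of closed stars of faces. By Reisner's theorem \cite{Re} these are Cohen--Macaulay of dimension $n$.
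\end{proof}

\subsection{A residue}
\begin{lem}\label{residue}
The element $X^\beta$ does not lie in the ideal $(G_1(0),\ldots,G_n(0))$ of $A_0$.
\end{lem}
\begin{proof}
Identify each maximal cone $\tau$ of $\Sigma$ with its set of vertices. Define linear forms $y_{\tau,m}$ on $\CC^n$ by $z=\sum_{m\in\tau}y_{\tau,m}(z)\,m$. Define a linear map $\ev_\tau\colon A_0\rightarrow\CC[z]$ by
\[
\ev_\tau(X^\gamma)=\prod_{m\in\tau}(y_{\tau,m}/c_m)^{k_m}\quad\text{if }\gamma=\sum_{m\in\tau}k_mm\text{ with all }k_m\in\NN,
\]
and by $\ev_\tau(X^\gamma)=0$ for all other $\gamma$. Under $\ev_\tau$, multiplication by $X^m$ for a vertex $m$ becomes multiplication by $y_{\tau,m}/c_m$ if $m\in\tau$, and by zero otherwise. So the map
\[
\rho\colon A_0\rightarrow\CC(z),\qquad \rho(a)=\sum_\tau\frac{\ev_\tau(a)}{|\det\tau|\prod_{m\in\tau}y_{\tau,m}},
\]
satisfies $\rho(G_i(0)a)=z_i\rho(a)$.

We claim that $\rho(X^\gamma)$ is a polynomial if all coordinates of $\gamma$ are positive. Let $\tau_0$ be the smallest cone containing $\gamma$. We may assume that $\gamma$ is an integral combination of its vertices, since otherwise $\rho(X^\gamma)=0$. Only cones $\tau\supset\tau_0$ contribute. The term for $\tau$ has at most simple poles, along the spans of its walls $\tau\setminus\{m\}$ with $m\notin\tau_0$. Such a wall contains $\gamma$, so it meets the open orthant and lies in exactly two maximal cones. For these two cones the linear forms $|\det\tau|\,y_{\tau,m}$ defining the wall are opposite, and the remaining coordinates agree on the wall. The two polar parts therefore cancel, proving the claim.

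Since $\rho(X^\gamma)$ is homogeneous of degree $\nu(\gamma)-n$, it follows that
\begin{equation}\label{vanish}
\rho(X^\gamma)=0\qquad\text{if all coordinates of $\gamma$ are positive and }\nu(\gamma)=n-1.
\end{equation}

Now suppose that $X^\beta=\sum G_i(0)b_i$, with each $b_i$ homogeneous of degree $\nu(\beta)-1$. Both $\beta$ and $\beta'$ lie in $\sigma$, so multiplying by $X^{\beta'}$ gives
\[
X^{m_1+\cdots+m_n}=\sum_iG_i(0)\,b_iX^{\beta'}.
\]
By (\ref{vanish}), $\rho$ kills the right hand side. On the left hand side only $\sigma$ contributes, and the value is $\bigl(|\det\sigma|\prod_ic_{m_i}\bigr)^{-1}\neq0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{box}]
In each degree, the Koszul complex of the $G_i(s)$ is a complex of finite-dimensional spaces whose differentials are polynomial in $s$. By Lemma \ref{regular} it has no higher homology at $s=0$. So, for $s$ outside a countable set, it has no higher homology in any degree, and its differentials have the same ranks as at $s=0$. By Lemma \ref{residue} and semicontinuity of rank, we can fix such an $s\neq0$ for which, in addition, $f_s$ is isolated and
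\begin{equation}\label{notin}
x^\beta\notin(G_1(s),\ldots,G_n(s))\subset A.
\end{equation}

Suppose that $x^\beta=\sum g_i\,x_i\partial_iF_s$ in $\CC[[x]]$. If the least Newton order of the $g_i$ is below $\nu(\beta)-1$, their terms of that order form a syzygy of the $G_i(s)$. This is a combination of Koszul syzygies, and subtracting a lift of it raises the least order. The values of $\nu$ on $\NN^n$ are discrete, so after finitely many steps all the $g_i$ have order at least $\nu(\beta)-1$. Passing to $A$ then contradicts (\ref{notin}). Hence $x^\beta\notin(x_i\partial_iF_s)_i$, and so $x^{\beta-\one}\notin(\partial_iF_s)_i$.

Let $J=(\partial_if_s)_i\subset\CC[[x]]$. By (\ref{P}), every monomial of weight greater than $n$ lies in $J$, so $x_i^{N-2}\in J$. Thus $\partial_iF_s-\partial_if_s\in(x_1,\ldots,x_n)J$, and Nakayama's lemma gives $(\partial_iF_s)_i=J$. So $x^{\beta-\one}$ is nonzero in the Jacobi algebra of $f_s$.
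\end{proof}

\section{Sums in cyclic groups}\label{sums}
\subsection{The blocks of a weight system}\label{blocks}
Let $(w,\alpha)$ be reduced. Choose $\kappa$ and $a_i$ as in (\ref{point}), taking $\kappa(i)=i$ whenever $1/w_i\in\ZZ$, and put
\[
m_i=a_ie_i+e_{\kappa(i)}.
\]
The matrix with rows $m_i$ is strictly diagonally dominant, so the $m_i$ are linearly independent.

Form the graph on $\{1,\ldots,n\}$ with one edge from $i$ to $\kappa(i)$ for each $i$. Every component consists of a cycle, possibly of length one, with trees attached. We distinguish two kinds of subset, which we call \emph{blocks}.
\begin{itemize}
\item A \emph{leaf} is a set $B=\{i\}$ with $i$ not in the image of $\kappa$. Its group is $Z_B=\ZZ/a_i$.
\item A \emph{bare cycle} is a component $B$ that consists of a cycle of odd length with no trees attached. It is an odd cycle, with group $Z_B$ as before.
\end{itemize}
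The blocks are pairwise disjoint. For each block the coordinate projection $\ZZ^n\rightarrow Z_B$ kills all the $m_i$.

\begin{prop}\label{colour}
If $\gamma\in\ZZ^n$ has nonzero image in $Z_B$ for every block $B$, then $\gamma\cdot w$ is congruent modulo $\ZZ$ to an exponent of $w$.
\end{prop}
\begin{proof}
Subtracting integral multiples of the $m_i$, we may assume that $\gamma=\sum\theta_im_i$ with $0\leq\theta_i<1$. Call the edge leaving $i$ \emph{fractional} if $\theta_i\neq0$. By hypothesis, the edge leaving each leaf is fractional, and so is at least one edge of each bare cycle.

We colour the edges with $0$ and $1$. Around each cycle let the colours alternate. A cycle of odd length has one exceptional vertex at which the alternation fails, and we may place it where we like. If the cycle has a tree attached, we place it at a point of attachment. Otherwise we place it at an end of a fractional edge. For $i$ not on a cycle, we give the edge leaving $i$ the colour opposite to that of the edge leaving $\kappa(i)$. Now every vertex either meets a fractional edge or meets edges of both colours.

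For every edge that is not fractional, replace its coefficient $\theta_i=0$ by its colour, and let $\beta=\sum\theta_im_i$ be the resulting vector. The $j$th coordinate of $m_i$ is positive exactly when the edge leaving $i$ meets $j$. At each vertex $j$, the coefficients of the incident edges are neither all $0$ nor all $1$. So Proposition \ref{box} applies to $\beta$, and $\beta\cdot w\equiv\gamma\cdot w$ modulo $\ZZ$.
\end{proof}

\subsection{Solutions with no zero coordinate}
The next lemma is a form of the arithmetic behind Brieskorn's theorem.

\begin{lem}\label{arith}
Let $Q$ and $Z_1,\ldots,Z_l$ be finite cyclic groups, and let $\psi_j\colon Z_j\rightarrow Q$ be homomorphisms whose images generate $Q$. Fix $\alpha\in Q$, and let $\mathcal S$ be the set of solutions of $\sum_j\psi_j(z_j)=\alpha$. If every element of $\mathcal S$ has a zero coordinate, then one of the following holds.
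\begin{enumerate}
\item[(i)] Some coordinate $z_j$ vanishes identically on $\mathcal S$.
\item[(ii)] The set $\mathcal P$ of those $j$ for which $\psi_j(Z_j)$ has even order has $r\geq2$ elements. For each $j\in\mathcal P$ the map $\psi_j$ is injective, and the values of $z_j$ on $\mathcal S$ form the subgroup of order two. The $2$-primary part of $\alpha$ is $(r+1)\epsilon$, where $\epsilon\in Q$ has order two.
\end{enumerate}
\end{lem}
\begin{proof}
The set $\mathcal S$ is the product of its $p$-primary parts $\mathcal S_p$. Call $j$ \emph{active at $p$} if $z_j$ is not identically zero on $\mathcal S_p$. Call $p$ \emph{good} if some element of $\mathcal S_p$ is nonzero at every index active at $p$.

Suppose that $p$ is not good, and for this paragraph pass to $p$-primary parts. Then $Q$ is a nonzero cyclic $p$-group, so some $\psi_j$, say $\psi_1$, is surjective. Any choice of $z_2,\ldots,z_l$ extends to a solution. Consider the choices in which $z_j\neq0$ whenever $Z_j\neq0$. As $p$ is not good, each of them forces $z_1=0$. Hence $\psi_1$ is injective, and $\sum_{j\geq2}\psi_j(z_j)=\alpha$ for all these choices. In particular each $\psi_j$ with $j\geq2$ is constant on $Z_j\setminus\{0\}$. So either $\psi_j=0$, or $Z_j$ has order two and $\psi_j$ is injective. If all these $\psi_j$ were zero, then $\alpha$ would be zero, the index $1$ would be inactive, and $p$ would be good. Therefore $p=2$, $r\geq2$ and $\alpha=(r-1)\epsilon$. For each $j\in\mathcal P$ the values of $z_j$ form the subgroup of order two. Moreover, for each $j\in\mathcal P$ there is a solution that vanishes at $j$ and at no other active index.

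Now assume that (i) fails, so that every index is active at some prime. If all primes were good, we could assemble a solution with no zero coordinate. So the previous paragraph applies to $p=2$, and all odd primes are good. If some $j\in\mathcal P$ were active at an odd prime, we could again assemble such a solution, using the element of $\mathcal S_2$ that vanishes at $j$ and at no other active index. Thus for $j\in\mathcal P$ the odd part of $z_j$ vanishes on $\mathcal S$. Since elements of $\ker\psi_j$ can be added to any solution, $\psi_j$ is injective on the odd part of $Z_j$ too. This proves (ii).
\end{proof}

\section{The classification}\label{class}
\subsection{The missing eigenvalues}
We first describe the configuration that corresponds to the second case of Lemma \ref{arith}.

\begin{defn}\label{parity}
Let $\alpha\in\Gamma$. Let $B_1,\ldots,B_r$ be disjoint sets of indices, with $r\geq2$, and let $\Gamma_0$ be generated by the $\bar w_j$ with $j$ outside their union. These sets form a \emph{parity configuration} if each of them is either
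\begin{itemize}
\item a full odd cycle $B$ such that $\Gamma_B\cap\Gamma^B$ has order two and is not contained in $\Gamma_0$, or
\item a single index $y$, called \emph{quadratic}, such that $w_y>1/4$, $\bar w_y\notin\Gamma_0$, and $2w_y+w_{\kappa(y)}=1$ for some index $\kappa(y)$ outside the union,
\end{itemize}
and if $\alpha\equiv(r+1)\epsilon$ modulo $\Gamma_0$, where $\epsilon$ is the element of order two in $\Gamma/\Gamma_0$.
\end{defn}
A parity configuration requires $\Gamma$ to have even order. When $\alpha=0$, the last condition says that $r$ is odd.

\begin{thm}\label{main}
Let $(w,\alpha)$ be reduced, with $\alpha\in\Gamma$.
\begin{enumerate}
\item If there is a split odd cycle, then $\alpha\notin E(w)$.
\item If $\alpha\notin E(w)$, then there is a split odd cycle or a parity configuration.
\end{enumerate}
\end{thm}
\begin{proof}
Let $B$ be a split odd cycle. Expanding (\ref{P}) and using Lemma \ref{cycle}, we see that every element of $E(w)$ lies in $(\Gamma_B\setminus\{0\})+\Gamma^B$. This set is disjoint from $\Gamma^B$, which contains $\alpha$. This proves the first statement.
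\medbreak
For the second, take the blocks of Section \ref{blocks}. Let $H\subset\Gamma$ be generated by the $\bar w_j$ with $j$ in no block, and put $Q=\Gamma/H$. If $\{i\}$ is a leaf, then $\kappa(i)$ lies in no block, so $a_i\bar w_i\in H$. Hence $e_i\mapsto\bar w_i$ defines a homomorphism $\psi_B\colon Z_B\rightarrow Q$ for every block $B$, and the images generate $Q$.

Suppose that $\sum_B\psi_B(z_B)=\alpha$ had a solution with every $z_B\neq0$. Lift the $z_B$, and adjust the coordinates outside the blocks. This gives $\gamma\in\ZZ^n$ with image $z_B$ in each $Z_B$ and with $\gamma\cdot w$ of class $\alpha$. Proposition \ref{colour} would then give $\alpha\in E(w)$. So there is no such solution, and Lemma \ref{arith} applies.

If $z_B$ takes the value $0$ on $\mathcal S$, then $\alpha$ lies in the subgroup generated by the $\bar w_j$ with $j\notin B$. In that case
\begin{equation}\label{values}
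\{\text{values of $z_B$ on }\mathcal S\}=\ker\bigl(Z_B\rightarrow\Gamma/\Gamma^B\bigr).
\end{equation}
If $B=\{i\}$ is a leaf, then $\Gamma^B=\Gamma$ because (M1) does not apply. The kernel in (\ref{values}) is then all of $\ZZ/a_i$, and $a_i\geq2$.

In case (i) of Lemma \ref{arith}, the kernel in (\ref{values}) is zero for some $B$. This block is therefore a bare cycle, and the injectivity of $Z_B\rightarrow\Gamma_B\rightarrow\Gamma/\Gamma^B$ says that it is split.

In case (ii), we claim that the blocks in $\mathcal P$ form a parity configuration. The other blocks have images of odd order in $Q$, so $H$ has odd index in $\Gamma_0$. In particular $\epsilon$ remains nonzero in $\Gamma/\Gamma_0$. For $B\in\mathcal P$, the map $\psi_B$ is injective and the kernel in (\ref{values}) has order two. If $B$ is a bare cycle, it follows that $B$ is full, and that $\Gamma_B\cap\Gamma^B$ has order two and maps onto $\{0,\epsilon\}$. If $B=\{y\}$ is a leaf, it follows that $a_y=2$ and that $\bar w_y$ maps to $\epsilon$. Here $w_y\geq1/4$, as $w_{\kappa(y)}\leq1/2$, and equality is excluded by our choice of $\kappa$. Finally, any solution shows that $\alpha\in\{0,\epsilon\}$ modulo $\Gamma_0$, so $\alpha\equiv(r+1)\epsilon$ by the last assertion of (ii).
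\end{proof}

\begin{prop}\label{even}
Suppose that $(w,\alpha)$ has a parity configuration, with set of quadratic indices $Y$, and that some isolated $f$ is even in each $x_y$ with $y\in Y$. Let $w^y$ be obtained from $w$ by deleting $w_y$ and $w_{\kappa(y)}$. Then each $w^y$ is a weight system, and $\alpha\in E(w)$ if and only if $\alpha\in E(w^y)$ for some $y\in Y$. In particular, $\alpha\notin E(w)$ if $Y$ is empty.
\end{prop}
\begin{proof}
Take $x_y^2$ as a variable and then apply (M2). As in Lemma \ref{moves}, this shows that $w^y$ is a weight system.

The Jacobi algebra of $f$ and its Koszul resolution are graded by the parities of the $\beta_y$, for $y\in Y$. Imposing that $\beta_y$ is odd, or even, replaces the $y$th factor of (\ref{P}) by the first, or second, summand of (\ref{split}) with $c=2$. So the part with $\beta_y$ even has generating function $qP_{w^y}$.

It remains to show that $\alpha$ does not occur in the part with all $\beta_y$ odd. By Lemma \ref{cycle}, the class of an exponent of this part is the sum of an element of $\Gamma_0$, an odd multiple of each $\bar w_y$, and a nonzero element $\gamma_B\in\Gamma_B$ for each cycle $B$ of the configuration. If this sum is $\alpha$, then each $\gamma_B$ lies in $\Gamma^B$, and so maps to $\epsilon$. Then $\alpha\equiv r\epsilon$ modulo $\Gamma_0$, contrary to Definition \ref{parity}.
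\end{proof}

\subsection{Homology spheres}
\begin{cor}\label{odd}
Let $w$ be any weight system and $\alpha\in\Lambda$. Suppose that $d$ is odd or that $\Lambda=\QQ/\ZZ[1/2]$. Apply \textup{(M1)} and \textup{(M2)}, in any order, until a weight equal to one or a reduced pair is reached. Then $\alpha\notin E(w)$ if and only if one of the following happens:
\begin{enumerate}
\item a weight equal to one is reached;
\item the reduced pair has $\alpha\notin\Gamma$;
\item the reduced pair has a split odd cycle.
\end{enumerate}
For $\alpha=0$ and $n\geq3$, conditions \textup{(1)} and \textup{(3)} therefore describe all rational homology sphere links of odd degree when $\Lambda=\QQ/\ZZ$, and all $\ZZ/2$-homology sphere links when $\Lambda=\QQ/\ZZ[1/2]$.
\end{cor}
\begin{proof}
The group $\Gamma$ has odd order, and each move replaces it by a subgroup. So there is no parity configuration, and the result follows from Lemma \ref{moves} and Theorem \ref{main}.
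\end{proof}

From now on $\Lambda=\QQ/\ZZ$ and $\alpha=0$.

\begin{cor}\label{five}
Let $3\leq n\leq5$, with $d$ arbitrary. The link is a rational homology sphere if and only if the moves reach a weight equal to one or a reduced pair with a split odd cycle.
\end{cor}
\begin{proof}
We must show that a reduced pair with at most five weights has no parity configuration. Suppose that it has one, so that $r\geq3$. Call an index \emph{outer} if it lies in no $B_j$. A cycle of length one in the configuration has $\Gamma_B\subset\Gamma^B$, since (M1) does not apply, and so its weight is $1/2$. There is at most one such cycle, and every other cycle has at least three indices. So the set $Y$ of quadratic indices is nonempty.

Suppose first that the configuration includes a cycle. Then $\Gamma_0$ has odd order, and the outer indices are exactly those whose weights have odd denominator. For $y\in Y$, the weight $w_{\kappa(y)}=1-2w_y$ has even numerator. By (\ref{point}) applied to $\kappa(y)$, there is a second outer index, whose weight has odd numerator. As there are at most five indices, these are the only outer ones. The configuration then consists of the weight $1/2$ and two quadratic indices, which have the same $\kappa(y)$ and hence the same weight. If instead the configuration includes no cycle, then $|Y|\geq3$ and there are at most two outer indices.

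In both cases, every index that is not outer has weight greater than $1/4$ and class $\epsilon$ modulo $\Gamma_0$. A monomial of weight one therefore has degree $0$ or $2$ in these variables, and since (M2) does not apply it is not a product of two distinct variables. Let $f$ be isolated, and suppose that $\partial_jf$ does not vanish on the coordinate subspace $\CC^Y$. It follows that $j$ is outer and that $w_j=1-w_y-w_{y'}$ for some $y,y'\in Y$. There is at most one such $j$ in the first case, and there are at most two in the second. This is fewer than $|Y|$, so $f$ has a nonzero critical point in $\CC^Y$, a contradiction.
\end{proof}

\begin{cor}\label{kollar}
Let $n\geq3$, and let $w_i=v_i/d$ be a weight system with $2v_i<d$ and $\gcd(v_i,d)=1$ for all $i$. The link is a rational homology sphere if and only if $n$ is odd and, after reordering, $w$ is the weight system of a polynomial \textup{(\ref{cyc})} with $k=n$ and $d=a_1\cdots a_n+1$.
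\end{cor}
\begin{proof}
Each $\bar w_i$ generates $\Gamma$, which has order $d>2$. So the pair is reduced. There is no quadratic index, since $\bar w_{\kappa(y)}$ would generate $\Gamma$ inside $\Gamma_0$. For any cycle $B$, the group $\Gamma_B\cap\Gamma^B$ is $\Gamma$ unless $B$ contains every index, in which case it is zero. Hence there is no parity configuration, and a split cycle contains every index. Now apply Theorem \ref{main}.
\end{proof}

\begin{rem}
The link is a rational homology sphere exactly when the hypersurface $\{f=0\}$ in weighted projective space has the rational cohomology of $\mathbb P^{n-2}$. Corollary \ref{kollar} is thus a converse to the construction in \cite{Ko}. More generally, for a split cycle $B$ the variables of $B$ contribute an integer to the weight of each monomial of $f$. So $f$ is the sum of a polynomial in these variables and a polynomial in the others. An example with both summands present is
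\[
w=\left(\tfrac1{25},\tfrac2{25},\tfrac3{17},\tfrac5{17},\tfrac7{17}\right),
\]
where the last three weights form a split cycle with $(a_1,a_2,a_3)=(4,2,2)$.
\end{rem}

\begin{rem}
A parity configuration with quadratic indices may or may not give a rational homology sphere. The weights
\[
\left(\tfrac17,\tfrac27,\tfrac5{14},\tfrac1{11},\tfrac2{11},\tfrac9{22},\tfrac12\right)
\]
of
\[
(x_1^7+x_1x_2^3+x_2x_3^2)+(x_4^{11}+x_4x_5^5+x_5x_6^2)+x_7^2
\]
are reduced, and have the parity configuration $\{3\},\{6\},\{7\}$. In $w^3$ and $w^6$ the move (M1) produces a weight equal to one. So the link is a rational homology sphere by Proposition \ref{even}.

The sum of three copies of $x^4+xy^2$, in separate variables, is also reduced and has a parity configuration. Each summand has $1$ as an exponent, so this link is not a rational homology sphere.

The case that our results leave undecided is a parity configuration for which no isolated polynomial is even in all the quadratic variables.
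\end{rem}

\end{document}
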